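\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\op}{\mathrm{op}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[Slopes and coordinates of Voronoi vectors]{Slopes of a Euclidean lattice and coordinates of its Voronoi vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11H06 (11H55, 52C07, 52C22)}
\keywords{Voronoi cell, compact basis, canonical filtration, semistable lattice, covering radius, volume ratio}

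\begin{abstract}
A basis of a Euclidean lattice is called $c$-compact if the lattice vectors that define the facets of the Voronoi cell have coordinates bounded by $c$. Hunkenschr\"oder, Reuland and Schymura showed that in rank $n$ one can always take $c=n^2$, and that some lattices require $c$ to grow linearly. We close this gap: every lattice has an $O(n)$-compact basis. The bound $O(n)$ even holds for the Euclidean norm of the coordinate vector. We enclose the Voronoi cell in an ellipsoid built from the slopes of the lattice, and we prove that every semistable lattice of covolume $1$ has a basis of operator norm $O(\sqrt n)$.
\end{abstract}

\maketitle

\section{Introduction}

This article determines, up to an absolute constant, how small the coordinates of the Voronoi vectors of an arbitrary lattice of rank $n$ can be made by a choice of basis.

Let $\Lambda$ be a lattice in a Euclidean space of dimension $n$. Its \emph{Voronoi cell} $V(\Lambda)$ is the set of points that are at least as close to $0$ as to any other point of $\Lambda$. Each facet of this polytope bisects a segment $[0,v]$ with $v\in\Lambda$, and these $v$ are the \emph{Voronoi vectors} of $\Lambda$. A generic lattice has $2(2^n-1)$ of them. D.~Micciancio \& P.~Voulgaris~\cite{MV} solve the closest vector problem in time $2^{O(n)}$ by computing and storing the whole list. In search of a shorter description, C.~Hunkenschr\"oder, G.~Reuland \& M.~Schymura~\cite{HRS} studied the \emph{compactness constant} $c(\Lambda)$. It is the least integer $c$ for which $\Lambda$ has a basis in which all coordinates of all Voronoi vectors are at most $c$ in absolute value. They proved that $c(\Lambda)\le n^2$, constructed lattices for which $c(\Lambda)$ grows linearly with $n$, and left the true order of growth open. When the coordinate forms are only required to be linearly independent elements of the dual lattice, they obtained the bound $O(n\log n)$. For the smaller set of minimal vectors, W.~van Woerden~\cite{vW} found a basis in which the coordinate vectors have Euclidean norm $O(n^2)$. As far as we know, the quadratic bound for $c(\Lambda)$ has not been improved.

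We show that the linear order is the correct one, and that it holds for a larger norm than the maximum of the coordinates. There is an absolute constant $C$ such that every lattice of rank $n$ has a basis $(b_1,\dots,b_n)$ in which each Voronoi vector $v=z_1b_1+\dots+z_nb_n$ satisfies
\[
(z_1^2+\dots+z_n^2)^{1/2}\le Cn
\]
(Theorem~\ref{main}). In particular $c(\Lambda)\le Cn$. We also check that $c(\Lambda)\ge n/300$ outside a set of lattices of exponentially small measure.

The proof treats semistable lattices first, and reaches the general case by a change of norm. If each step of the canonical filtration of $\Lambda$ is rescaled to have covolume $1$, the lattice becomes semistable. The Voronoi cell of the \emph{original} norm lies in a ball of radius $O(\sqrt n)$ for the new one. This rests on the bound of O.~Regev \& N.~Stephens-Davidowitz~\cite{RS} for the covering radius of a semistable lattice, combined with the solution of the slicing problem by B.~Klartag \& J.~Lehec~\cite{KL}. It is the only deep result that we use.

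Most of the work goes into showing that a semistable lattice of covolume $1$ has a basis of operator norm $O(\sqrt n)$ (Theorem~\ref{basis}). The classical passage from independent vectors to a basis would lose a factor $\sqrt n$, already for the lengths of the vectors. We choose all but $n/\log^3n$ basis vectors one at a time. A sieve in a quotient of small rank keeps the family primitive, and the barrier method of J.~Batson, D.~Spielman \& N.~Srivastava~\cite{BSS} controls its norm. The last vectors are too long, and we replace each of them by its binary digits, corrected by a few basis vectors that were set aside at the start. This device is adapted from the constructions of short bases in cryptography, due to M.~Ajtai~\cite{Aj} and to D.~Micciancio \& C.~Peikert~\cite{MP}.

Our results are existence statements, and we have not tried to make the constants small. They do not give an algorithm for the closest vector problem that runs in single exponential time and polynomial space.

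\tableofcontents

\section{Preliminaries}

\subsection{Euclidean lattices}
A \emph{lattice} is a free $\Z$-module $\Lambda$ of finite rank with a Euclidean norm $|\cdot|$ on $\Lambda_\R=\Lambda\otimes\R$. We write $\Lambda^\vee$ for its dual, $\lambda_i(\Lambda)$ for its successive minima and $\rho(\Lambda)$ for its covering radius. The zero lattice has covolume $1$. A vector is \emph{primitive} if it lies in $p\Lambda$ for no prime $p$. Logarithms without a subscript are natural.

A sublattice $M$ is \emph{saturated} if $\Lambda/M$ is torsion free. All our quotients are by saturated sublattices. They carry the quotient norm, so that $\Lambda/M$ is identified with the projection of $\Lambda$ orthogonally to $M_\R$. We have
\begin{equation}\label{exact}
\covol\Lambda=\covol M\cdot\covol(\Lambda/M),\qquad \rho(\Lambda)^2\le\rho(M)^2+\rho(\Lambda/M)^2 .
\end{equation}
The annihilator $M^\perp\subseteq\Lambda^\vee$ is the dual of $\Lambda/M$, so its covolume is $\covol M/\covol\Lambda$. In particular, suppose that $\covol\Lambda=1$ and that $M$ is the common kernel of independent forms $y_1,\dots,y_d\in\Lambda^\vee$. Then Hadamard's inequality gives
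\begin{equation}\label{kernel}
\covol M\le|y_1|\cdots|y_d| .
\end{equation}
In rank $n$, Minkowski's second theorem gives
\begin{equation}\label{mink}
\lambda_1(\Lambda)\cdots\lambda_n(\Lambda)\le n^{n/2}\covol\Lambda .
\end{equation}

The Voronoi cell is
\[
V(\Lambda)=\{x\in\Lambda_\R\,;\ \langle x,v\rangle\le|v|^2/2\ \text{ for all }v\in\Lambda\}.
\]
Its volume is $\covol\Lambda$, and its points have norm at most $\rho(\Lambda)$. The facet attached to a Voronoi vector $v$ is $V(\Lambda)\cap(v+V(\Lambda))$. It is convex and stable under $x\mapsto v-x$, so $v/2\in V(\Lambda)$.

The \emph{operator norm} of a finite family of vectors is
\[
|(x_1,\dots,x_m)|_\op=\max\Big\{\Big|\sum_i\theta_ix_i\Big|\,;\ \sum_i\theta_i^2=1\Big\}.
\]
The \emph{trace} $\tr q$ of a quadratic form $q$ is the sum of its values on an orthonormal basis. If $q$ is positive definite, restriction to a subspace does not increase the trace.

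\subsection{Canonical filtration}
A non-zero lattice $\Lambda$ is \emph{semistable} if $(\covol M)^{1/\rk M}\ge(\covol\Lambda)^{1/\rk\Lambda}$ for every non-zero sublattice $M$. By the work of U.~Stuhler~\cite{St} and D.~Grayson~\cite{Gr} (see also \cite[\S5]{Ga}), every non-zero lattice has a unique filtration by saturated sublattices
\[
0=\Lambda_0\subsetneq\Lambda_1\subsetneq\dots\subsetneq\Lambda_g=\Lambda
\]
such that each $\Lambda_a/\Lambda_{a-1}$ is semistable and, with
\[
n_a=\rk(\Lambda_a/\Lambda_{a-1}),\qquad d_a=\covol(\Lambda_a/\Lambda_{a-1})^{1/n_a},
\]
one has $d_1<\dots<d_g$. This is the \emph{canonical filtration}. The numbers $-\log d_a$, counted with multiplicities $n_a$, are the \emph{slopes} of $\Lambda$.

\begin{defi}
A lattice is \emph{fine} if all its quotients have covolume at most $1$. It is \emph{balanced} if it is fine and has covolume $1$.
\end{defi}

By \eqref{exact}, a lattice is balanced exactly when it is semistable of covolume $1$. (Such lattices are called stable in \cite{RS}.) Its sublattices then have covolume at least $1$, its non-zero vectors have norm at least $1$, and its dual is balanced. A quotient of a fine lattice is fine.

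\subsection{Covering radius}
Let $L_n$ be the largest isotropic constant of a symmetric convex body of dimension at most $n$. Following a strategy of U.~Shapira \& B.~Weiss~\cite{SW}, Regev \& Stephens-Davidowitz proved that a balanced lattice of rank $n$ has covering radius at most $2L_n\sqrt n$ \cite[\S6.1]{RS}. Klartag \& Lehec~\cite{KL}, using an estimate of Q.~Guan~\cite{Gu}, proved that $\sup_nL_n<\infty$. Together these give the following statement.

\begin{theo}[\cite{RS,KL}]\label{cover}
There is an absolute constant $\kappa\ge1$ such that $\rho(\Lambda)\le\kappa\sqrt n$ for every balanced lattice $\Lambda$ of rank $n$.
\end{theo}

The letter $\kappa$ keeps this meaning throughout. For an arbitrary lattice, \eqref{exact} now yields, as in \cite[\S6]{RS},
\begin{equation}\label{coverfil}
\rho(\Lambda_a)^2\le\kappa^2\sum_{b\le a}n_bd_b^2\qquad(1\le a\le g).
\end{equation}

\begin{lemma}\label{crude}
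A fine lattice of rank $r$ has a basis whose vectors have norm at most $2\kappa r$.
\end{lemma}

\begin{proof}
All the $d_a$ are at most $1$, so $\rho\le\kappa\sqrt r$. It is classical that $\lambda_r\le2\rho$, and that there is a basis of vectors of norm at most $\sqrt r\,\lambda_r$ (see \cite[Chapter~7]{MG}).
\end{proof}

\section{The straightened norm and slope inequalities}

\subsection{Definition}
With the notation of the canonical filtration, let $E_a$ be the orthogonal complement of $(\Lambda_{a-1})_\R$ in $(\Lambda_a)_\R$. Write $x=x_1+\dots+x_g$ with $x_a\in E_a$.

\begin{defi}
The \emph{straightened norm} of $\Lambda$ is given by
\[
\|x\|^2=\sum_{a=1}^gd_a^{-2}|x_a|^2 .
\]
\end{defi}

\begin{lemma}\label{straight}
For the straightened norm, the lattices $\Lambda_a$ and $\Lambda/\Lambda_a$ are balanced for every $a$. In particular $\Lambda$ is balanced. If $(\Lambda,|\cdot|)$ is fine, then $|x|\le\|x\|$ for all $x$.
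\end{lemma}

\begin{proof}
The spaces $E_a$ remain orthogonal for $\|\cdot\|$, and each $\Lambda_a/\Lambda_{a-1}$ becomes balanced. Hence all the $\Lambda_a$ and $\Lambda/\Lambda_a$ have covolume $1$. Let $M$ be a sublattice of $\Lambda$ and put $M_a=M\cap\Lambda_a$. The injection $M_a/M_{a-1}\to\Lambda_a/\Lambda_{a-1}$ does not increase norms, and its image has covolume at least $1$. So $\covol(M_a/M_{a-1})\ge1$ for every $a$, and $\covol M\ge1$. Thus $\Lambda$ is balanced, and so are its sublattices and quotients of covolume $1$. Finally, if $(\Lambda,|\cdot|)$ is fine, then $d_a\le d_g\le1$ for all $a$.
\end{proof}

\subsection{An ellipsoid around the Voronoi cell}
In the next statement, the Voronoi cell is that of the given norm $|\cdot|$.

\begin{prop}\label{ellipsoid}
Let $\Lambda$ be a lattice of rank $n$. Then $\|x\|\le\kappa\sqrt n$ for all $x\in V(\Lambda)$.
\end{prop}

\begin{proof}
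For $v\in\Lambda_a$ we have $\langle x_1+\dots+x_a,v\rangle=\langle x,v\rangle\le|v|^2/2$. Therefore $x_1+\dots+x_a\in V(\Lambda_a)$, and \eqref{coverfil} gives
\[
\sum_{b\le a}|x_b|^2\le\kappa^2\sum_{b\le a}n_bd_b^2 .
\]
Multiply this by the positive number $d_a^{-2}-d_{a+1}^{-2}$, where $d_{g+1}^{-2}=0$, and sum over $a$. We obtain $\|x\|^2\le\kappa^2\sum_bn_b=\kappa^2n$.
\end{proof}

\subsection{Change of quadratic form}
We shall need the covering radius of a fine lattice for quadratic forms other than its own. The first half of the next proof is a slope inequality in the sense of J.-B.~Bost~\cite{Bo}, for the identity map. The second half is Weyl's majorization argument.

\begin{prop}\label{trace}
Let $\Lambda$ be a non-zero fine lattice and let $q$ be a positive definite quadratic form on $\Lambda_\R$. Let $n_a$ and $d_a$ be attached to the canonical filtration of $(\Lambda,\sqrt q)$. Then
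\[
\sum_an_ad_a^2\le\tr q .
\]
Consequently every coset of $\Lambda$ in $\Lambda_\R$ contains a point $z$ with $q(z)\le\kappa^2\tr q$.
\end{prop}

\begin{proof}
Let $\delta_1\ge\dots\ge\delta_n$ be the numbers $d_a^2$, each repeated $n_a$ times. Let $\alpha_1\ge\dots\ge\alpha_n$ be the eigenvalues of $q$. Suppose that $r=\rk(\Lambda/\Lambda_a)$. Then $\delta_1\cdots\delta_r$ is the square of the covolume of $\Lambda/\Lambda_a$ for the quotient form of $q$. Identify $(\Lambda/\Lambda_a)_\R$ with the orthogonal complement of $(\Lambda_a)_\R$ for $|\cdot|$. The quotient form is at most the restriction of $q$ to this space, and that restriction has determinant at most $\alpha_1\cdots\alpha_r$. Since $\Lambda$ is fine, we get
\[
\delta_1\cdots\delta_r\le\alpha_1\cdots\alpha_r .
\]
Between two consecutive such values of $r$, the logarithm of the left side is affine in $r$ and that of the right side is concave. The inequality therefore holds for all $0\le r\le n$. With $\delta_{n+1}=0$, it follows that
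\[
\sum_{i=1}^n(\alpha_i-\delta_i)\ge\sum_{i=1}^n\delta_i\log\frac{\alpha_i}{\delta_i}
=\sum_{r=1}^n(\delta_r-\delta_{r+1})\log\frac{\alpha_1\cdots\alpha_r}{\delta_1\cdots\delta_r}\ge0 .
\]
The last assertion follows from \eqref{coverfil} for $(\Lambda,\sqrt q)$.
\end{proof}

\subsection{Simultaneous rounding}
A bound that is valid for every quadratic form can be turned into a bound for an operator norm. For a family $(x_1,\dots,x_k)$ in a Euclidean space, let $S$ be the symmetric operator $x\mapsto\sum_i\langle x,x_i\rangle x_i$. Its largest eigenvalue is $|(x_1,\dots,x_k)|_\op^2$.

\begin{defi}
Let $K>0$ and let the space have dimension $m\ge1$. Put $u=2K(m+k)$. The family $(x_1,\dots,x_k)$ is \emph{$K$-controlled} if $u-S$ is positive definite and $\tr\big((u-S)^{-1}\big)\le1/(2K)$.
\end{defi}

The empty family is $K$-controlled, and every $K$-controlled family satisfies
\begin{equation}\label{control}
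|(x_1,\dots,x_k)|_\op\le\sqrt{2K(m+k)} .
\end{equation}
The following statement is the upper barrier lemma of \cite{BSS}. Its short proof is recalled in the appendix.

\begin{lemma}\label{barrier}
For every $K$-controlled family there is a positive definite quadratic form $q$ with $\tr q\le1/K$ and the following property. The family remains $K$-controlled when any vector $x$ with $q(x)\le1$ is appended to it.
\end{lemma}

A sublattice of a balanced lattice can have a very large covering radius. The next proposition repairs this by giving up a few dimensions.

\begin{prop}\label{shrink}
Let $\Lambda$ be a balanced lattice of rank $n$ and let $M$ be a saturated sublattice. There is a saturated sublattice $N\subseteq M$ with the following properties.
\begin{enumerate}
\item[(i)] $\rk M-\rk N\le\log_2\covol M$.
\item[(ii)] The lattice $(N,\frac12|\cdot|)$ is fine.
\item[(iii)] For every positive definite form $q$ on $\Lambda_\R$, every coset of $N$ in $N_\R$ contains a point $z$ with $q(z)\le4\kappa^2\tr q$.
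\item[(iv)] Any family of at most $n$ cosets of $N$ in $N_\R$ has a family of representatives of operator norm at most $4\kappa\sqrt n$.
\end{enumerate}
\end{prop}

\begin{proof}
Only finitely many sublattices have covolume below a given bound. So we may choose, among the saturated sublattices of $M$, one that minimizes $2^{-\rk N}\covol N$. As $\covol N\ge1$, we have $2^{-\rk N}\le2^{-\rk M}\covol M$, which is (i). If $N'\subseteq N$ is saturated, minimality gives $\covol(N/N')\le2^{\rk(N/N')}$, which is (ii).

The other assertions are trivial if $N=0$, so assume $N\ne0$. Halving the norm multiplies traces by $4$, so (iii) follows from (ii) and Proposition~\ref{trace}. For the same reason (iii) holds for forms defined on $N_\R$ only. For (iv), apply Lemma~\ref{barrier} in $N_\R$ with $K=4\kappa^2$. At each step the next coset contains a point with $q(z)\le K\tr q\le1$. We obtain a $K$-controlled family of representatives, and \eqref{control} gives the bound.
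\end{proof}

\section{Bases of semistable lattices}

This section is devoted to the following result.

\begin{theo}\label{basis}
There is an absolute constant $C_0$ such that every fine lattice of rank $n\ge1$ has a basis of operator norm at most $C_0\sqrt n$.
\end{theo}

We first show that a partial basis can be extended by a vector that is small for a prescribed quadratic form, as long as enough rank remains.

\begin{prop}\label{primitive}
There is an absolute constant $n_0$ with the following property. Let $\Lambda$ be a balanced lattice of rank $n\ge n_0$, and let $L$ be a saturated sublattice such that
\[
\covol L\le n^n,\qquad\rk(\Lambda/L)\ge n/\log^3n .
\]
Then, for every positive definite form $q$ on $\Lambda_\R$, there is a vector $x\in\Lambda$ whose class in $\Lambda/L$ is primitive and such that $q(x)\le24\kappa^2\tr q$.
\end{prop}

\begin{proof}
Put $\tau=n/\log^3n$. Throughout, $n$ is large and implied constants are absolute. Replace $q$ by $q/\tr q+|\cdot|^2/n$. We then have
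\[
\tr q=2,\qquad |x|^2/n\le q(x)\le2|x|^2,
\]
and it is enough to obtain $q(x)\le24\kappa^2$ for this new form.

\smallskip
\noindent a) \emph{Removal of the directions in which $q$ is large.}
Consider the canonical filtration of $(\Lambda,\sqrt q)$, and let $\|\cdot\|$ be the straightened norm of this lattice. Proposition~\ref{trace} gives $\sum_an_ad_a^2\le2$. Since $(\Lambda,|\cdot|)$ is balanced and $q\ge|\cdot|^2/n$, we have $d_1^2\ge1/n$. Hence
\begin{equation}\label{compare}
\|x\|^2\le n\,q(x)\le2n|x|^2 .
\end{equation}
The steps with $d_a^2>4/\tau$ have total rank $c\le\tau/2$. Let $\Lambda'$ be the member of the filtration formed by the other steps, so that $\rk(\Lambda/\Lambda')=c$.

For the rest of the proof, norms, covolumes, traces and orthogonality refer to $\|\cdot\|$. By Lemma~\ref{straight}, the lattices $\Lambda'$ and $\Lambda/\Lambda'$ are balanced. The eigenvalues of $q$ are now the numbers $d_a^2$, so on $\Lambda'_\R$ we have
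\begin{equation}\label{onprime}
\tr q\le2,\qquad q(x)\le\frac4\tau\|x\|^2 .
\end{equation}
By \eqref{compare}, we also have $\covol L\le(2n)^{n/2}n^n\le n^{2n}$.

\smallskip
\noindent b) \emph{Passage to $\Lambda'$.}
By Lemma~\ref{crude} and Theorem~\ref{cover}, some basis of $\Lambda/\Lambda'$ lifts to vectors $u_1,\dots,u_c\in\Lambda$ of norm at most $3\kappa n$. Let $L'$ be the saturation of $L+\Z u_1+\dots+\Z u_c$, and put $L_1=L'\cap\Lambda'$. Then
\[
\covol L'\le(3\kappa n)^c\covol L\le n^{3n}.
\]
Since $L'+\Lambda'=\Lambda$, the natural maps
\[
\Lambda'/L_1\to\Lambda/L',\qquad L'/L_1\to\Lambda/\Lambda'
\]
are isomorphisms of groups. The first shows that $j=\rk(\Lambda'/L_1)$ is at least $\tau-c\ge\tau/2$. The second does not increase norms, so $\covol(L'/L_1)\ge1$. Thus $\covol L_1\le n^{3n}$.

\smallskip
\noindent c) \emph{A quotient of small rank.}
The annihilator $W$ of $L_1$ in $(\Lambda')^\vee$ has rank $j$ and covolume at most $n^{3n}$. Its successive minima are at least $1$, because $(\Lambda')^\vee$ is balanced. For $d\le j/2$, inequality \eqref{mink} gives $\lambda_d(W)^{j/2}\le j^{j/2}n^{3n}$. Therefore
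\[
\lambda_d(W)\le R,\qquad\text{where }R=n^{1+12\log^3n}.
\]
Take $d=\lfloor\log_2(nR)\rfloor+1$. This is $O(\log^4n)$, so it is indeed at most $j/2$. Choose independent forms $y_1,\dots,y_d\in W$ of norm at most $R$, and let $M\supseteq L_1$ be their common kernel in $\Lambda'$. By \eqref{kernel}, $\covol M\le R^d$.

Apply Proposition~\ref{shrink} to $M\subseteq\Lambda'$. It gives $N\subseteq M$ with
\[
r=\rk(\Lambda'/N)\le d+d\log_2R=O(\log^8n).
\]
The lattice $\Lambda'/N$ is fine, so it has a basis $(e_1,\dots,e_r)$ of vectors of norm at most $2\kappa r$. Every sum $e=\sum_i\varepsilon_ie_i$ with $\varepsilon_i\in\{0,1\}$ then satisfies
\begin{equation}\label{small}
\|e\|\le2\kappa r^2\le\sqrt\tau\le n .
\end{equation}

\smallskip
\noindent d) \emph{Sieve.}
Choose the $\varepsilon_i$ independently and uniformly, and let $\bar e$ be the image of $e$ in $\Gamma=\Lambda'/M\simeq\Z^d$. Let $p$ be a prime. The images of some $d$ of the $e_i$ form a basis of $\Gamma/p\Gamma$. Conditioning on the other coefficients, we see that $\bar e\in p\Gamma$ has probability at most $2^{-d}$. Since $nR<2^d$, we can fix $e$ so that $\bar e\notin p\Gamma$ for all primes $p\le nR$.

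In particular $\bar e\ne0$, so $y_i(e)\ne0$ for some $i$. By \eqref{small}, this integer has absolute value at most $nR$. Every prime $p$ with $\bar e\in p\Gamma$ divides it. Hence there is no such prime, and $\bar e$ is primitive.

\smallskip
\noindent e) \emph{Lifting.}
View $e$ as a vector of $\Lambda'_\R$ orthogonal to $N_\R$. Its lifts to $\Lambda'$ are the vectors $x=e+z$, where $z$ runs over a coset of $N$ in $N_\R$. By \eqref{onprime} and Proposition~\ref{shrink}(iii), we can choose $z$ with $q(z)\le8\kappa^2$. By \eqref{onprime} and \eqref{small}, $q(e)\le4$. So
\[
q(x)\le2q(e)+2q(z)\le24\kappa^2 .
\]
The composite homomorphism $\Lambda/L\to\Lambda/L'\simeq\Lambda'/L_1\to\Gamma$ sends the class of $x$ to the primitive element $\bar e$. This class is therefore primitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{basis}]
Let $n_1\ge2n_0$ be an absolute constant, large enough for the estimates below, and put $C_0=\max\{94\kappa,2\kappa n_1\}$. We argue by induction on $n$. If $n<n_1$, the basis of Lemma~\ref{crude} has operator norm at most $2\kappa n\sqrt n\le C_0\sqrt n$.

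Let $n\ge n_1$. By Lemma~\ref{straight}, we may replace the norm by a larger one and assume that $\Lambda$ is balanced. Put
\[
h=\lceil2\log_2n\rceil,\qquad s=h\,\lceil n/\log^3n\rceil .
\]

\smallskip
\noindent a) \emph{The vectors set aside.}
By \eqref{mink}, the product of the first $s$ successive minima of $\Lambda^\vee$ is at most $n^{s/2}$. So by \eqref{kernel} there is a saturated sublattice $M$ of corank $s$ and covolume at most $n^{s/2}$. Let $N\subseteq M$ be given by Proposition~\ref{shrink}. The rank $r$ of $\Lambda/N$ satisfies
\[
s\le r\le s+\tfrac s2\log_2n=O(n/\log n),
\]
so $r\le n/36$. By induction, the fine lattice $\Lambda/N$ has a basis of operator norm at most $C_0\sqrt n/6$. By Proposition~\ref{shrink}(iv), it lifts to a family $\mathbf e=(e_1,\dots,e_r)$ in $\Lambda$ such that
\begin{equation}\label{spare}
\Lambda=N\oplus\Z e_1\oplus\dots\oplus\Z e_r,\qquad|\mathbf e|_\op\le(C_0/6+4\kappa)\sqrt n .
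\end{equation}

\smallskip
\noindent b) \emph{A basis of $N$ with few long vectors.}
Let $m=n-r\ge n_0$, and let $\|\cdot\|$ be the straightened norm of the fine lattice $(N,\frac12|\cdot|)$. Then $(N,\|\cdot\|)$ is balanced and $|\cdot|\le2\|\cdot\|$.

In $(N,\|\cdot\|)$ we construct, one vector at a time, a $24\kappa^2$-controlled family $\mathbf b=(b_1,\dots,b_k)$ that is a basis of a saturated sublattice $L$. We start from the empty family. At every stage \eqref{control} gives $\|\mathbf b\|_\op\le10\kappa\sqrt m\le m$, so $\covol L\le m^m$. As long as $m-k\ge m/\log^3m$, we apply Proposition~\ref{primitive} to the form $q$ provided by Lemma~\ref{barrier}. This gives a vector $b_{k+1}$ that is primitive modulo $L$ and satisfies $q(b_{k+1})\le1$, and the construction continues. When it stops we have
\begin{equation}\label{bulk}
t:=m-k<m/\log^3m\le n/\log^3n,\qquad|\mathbf b|_\op\le20\kappa\sqrt n .
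\end{equation}

Take a basis of $N/L$ as in Lemma~\ref{crude}, for the norm $\|\cdot\|$. Lift it to $w_1,\dots,w_t\in N$ so that the component of each $w_\alpha$ in $L_\R$ has coordinates in $[-\frac12,\frac12]$ with respect to $\mathbf b$. Then $(b_1,\dots,b_k,w_1,\dots,w_t)$ is a basis of $N$, and
\begin{equation}\label{long}
|w_\alpha|\le2\|w_\alpha\|\le2(2\kappa m+5\kappa m)\le n^2\le2^h .
\end{equation}

\smallskip
\noindent c) \emph{Binary digits.}
We have $th\le s\le r\le n$. By Proposition~\ref{shrink}(iv), there are vectors
\[
w_{\alpha,i}=2^{-i}w_\alpha+z_{\alpha,i}\in N\qquad(1\le\alpha\le t,\ 1\le i\le h)
\]
such that the family of the $z_{\alpha,i}$ has operator norm at most $4\kappa\sqrt n$. Put $w_{\alpha,0}=w_\alpha$ and $w_{\alpha,h+1}=0$, and define $z_{\alpha,0}$ and $z_{\alpha,h+1}$ by the same formula. Then $z_{\alpha,0}=0$, and $|z_{\alpha,h+1}|\le1/2$ by \eqref{long}. So the family $\mathbf z$ of all the $z_{\alpha,i}$, with $0\le i\le h+1$, satisfies $|\mathbf z|_\op\le5\kappa\sqrt n$.

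Relabel $th$ of the vectors of $\mathbf e$ as $e_{\alpha,i}$, with $1\le\alpha\le t$ and $0\le i\le h-1$. Put $e_{\alpha,-1}=e_{\alpha,h}=0$, and define
\[
f_{\alpha,i}=(w_{\alpha,i}-2w_{\alpha,i+1})+(2e_{\alpha,i}-e_{\alpha,i-1})\qquad(0\le i\le h).
\]
Let $\mathbf B$ be the family made of the vectors of $\mathbf b$, the $f_{\alpha,i}$, and the $r-th$ unused vectors of $\mathbf e$. It has $k+t(h+1)+r-th=n$ members.

We claim that $\mathbf B$ generates $\Lambda$. Both parts of $f_{\alpha,i}$ telescope, so that
\[
\sum_{i=0}^h2^if_{\alpha,i}=w_\alpha .
\]
The group generated by $\mathbf B$ therefore contains $N$. Modulo $N$ we have $f_{\alpha,i}\equiv2e_{\alpha,i}-e_{\alpha,i-1}$. Starting from $e_{\alpha,h}=0$, descending induction on $i$ shows that this group contains every $e_{\alpha,i}$. By \eqref{spare} it is equal to $\Lambda$, and so $\mathbf B$ is a basis.

\smallskip
\noindent d) \emph{The operator norm.}
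Note that $w_{\alpha,i}-2w_{\alpha,i+1}=z_{\alpha,i}-2z_{\alpha,i+1}$. Viewed as a matrix, $\mathbf B$ is the sum of three matrices, each padded with zero columns. The first is $\mathbf b$. The second has the columns $z_{\alpha,i}-2z_{\alpha,i+1}$, and its norm is at most $3|\mathbf z|_\op$. The third has the columns $2e_{\alpha,i}-e_{\alpha,i-1}$ and the unused vectors of $\mathbf e$, and its norm is at most $3|\mathbf e|_\op$. By \eqref{spare} and \eqref{bulk},
\[
|\mathbf B|_\op\le\big(20\kappa+15\kappa+C_0/2+12\kappa\big)\sqrt n\le C_0\sqrt n .\qedhere
\]
\end{proof}

\section{Coordinates of Voronoi vectors}

\subsection{Upper bound}
We can now prove the result announced in the introduction.

\begin{theo}\label{main}
Every lattice $\Lambda$ of rank $n\ge1$ has a basis $(b_1,\dots,b_n)$ such that
\[
z_1b_1+\dots+z_nb_n\in V(\Lambda)\quad\Longrightarrow\quad(z_1^2+\dots+z_n^2)^{1/2}\le\kappa C_0\,n .
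\]
In this basis, the coordinate vector of every Voronoi vector has Euclidean norm at most $2\kappa C_0n$. In particular $c(\Lambda)\le2\kappa C_0n$.
\end{theo}

\begin{proof}
Let $\|\cdot\|$ be the straightened norm of $\Lambda$. By Lemma~\ref{straight}, the lattice $(\Lambda,\|\cdot\|)$ is balanced, and so is its dual. Theorem~\ref{basis} gives a basis $(y_1,\dots,y_n)$ of $\Lambda^\vee$ of operator norm at most $C_0\sqrt n$ for the norm dual to $\|\cdot\|$. Let $(b_1,\dots,b_n)$ be the dual basis of $\Lambda$, so that the coordinates of a point $x$ are the numbers $y_i(x)$. A linear map and its transpose have the same norm, hence
\[
\big(y_1(x)^2+\dots+y_n(x)^2\big)^{1/2}\le C_0\sqrt n\,\|x\| .
\]
For $x\in V(\Lambda)$ we conclude by Proposition~\ref{ellipsoid}. For a Voronoi vector $v$, we take $x=v/2$.
\end{proof}

\begin{rema}
The ball of radius $2\kappa C_0n$ contains $2^{O(n)}n^{n/2}$ points of $\Z^n$. This single set, which depends only on $n$, contains the Voronoi vectors of every lattice of rank $n$ in a suitable basis. The cube given by \cite{HRS} has $(2n^2+1)^n$ points.
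\end{rema}

\subsection{Lower bound}
The examples of \cite{HRS} show that Theorem~\ref{main} is optimal up to the constant. In fact the linear order is attained by most lattices.

\begin{prop}\label{lower}
Every lattice $\Lambda$ of rank $n\ge2$ satisfies
\[
c(\Lambda)\ge\lambda_1(\Lambda)^2\lambda_1(\Lambda^\vee)^2/n .
\]
For the invariant probability measure on lattices of covolume $1$ in $\R^n$, one has $c(\Lambda)\ge n/300$ with probability at least $1-2\cdot(0.995)^n$.
\end{prop}

\begin{proof}
Let $y\in\Lambda^\vee$ be a coordinate form of any basis, viewed as a vector of $\Lambda_\R$. The ray through $y$ leaves $V(\Lambda)$ at a point $\theta y/|y|$ with $0<\theta\le\rho(\Lambda)$. This point lies on the facet of some Voronoi vector $v$. Therefore
\[
y(v)=\frac{|y|\,|v|^2}{2\theta}\ge\frac{\lambda_1(\Lambda^\vee)\lambda_1(\Lambda)^2}{2\rho(\Lambda)} .
\]
The first assertion now follows from the inequality $\rho(\Lambda)\lambda_1(\Lambda^\vee)\le n/2$ of W.~Banaszczyk~\cite{Ba}.

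The ball of radius $0.995\sqrt{n/(2\pi e)}$ has volume at most $(0.995)^n$. By Siegel's mean value theorem~\cite{Si}, it contains a non-zero point of $\Lambda$ with probability at most $(0.995)^n$. The same holds for $\Lambda^\vee$, since duality preserves the measure. It remains to note that $(0.995)^4/(2\pi e)^2>1/300$.
\end{proof}

Theorem~\ref{main} and Proposition~\ref{lower} show that the maximum of $c(\Lambda)$ over lattices of rank $n$ lies between two positive constant multiples of $n$.

\section{Geometric consequences}

We end with three further consequences of the preceding sections. The first says that Voronoi cells have bounded outer volume ratio. For a general symmetric convex body this ratio can be of order $\sqrt n$, as the cross-polytope shows.

\begin{coro}
The Voronoi cell of a lattice $\Lambda$ of rank $n$ is contained in an ellipsoid $D$ such that $(\vol D/\vol V(\Lambda))^{1/n}\le\kappa\sqrt{2\pi e}$.
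\end{coro}

\begin{proof}
Take for $D$ the ball of Proposition~\ref{ellipsoid}, and compute volumes with the straightened norm. Then $\vol V(\Lambda)=1$ and $\vol D\le(\kappa\sqrt n)^n(2\pi e/n)^{n/2}$.
\end{proof}

The second extends Theorem~\ref{basis} to lattices that are not fine.

\begin{coro}
Let $\Lambda$ be a lattice with slopes $\mu_1\ge\dots\ge\mu_n$. It has a basis whose singular values $\sigma_1\le\dots\le\sigma_n$ satisfy $\sigma_i\le C_0\sqrt n\,e^{-\mu_i}$ for all $i$.
\end{coro}

\begin{proof}
Apply Theorem~\ref{basis} to the straightened norm. The identity map from $(\Lambda_\R,\|\cdot\|)$ to $(\Lambda_\R,|\cdot|)$ has singular values $e^{-\mu_i}$. Composing it with a map of norm at most $C_0\sqrt n$ multiplies each of them by at most $C_0\sqrt n$.
\end{proof}

Finally, a positive definite unimodular integral lattice is balanced, because the Gram determinants of its sublattices are positive integers. Theorem~\ref{basis} then takes the following form.

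\begin{coro}
Every positive definite unimodular integral lattice of rank $n$ has a Gram matrix whose eigenvalues are at most $C_0^2n$.
\end{coro}

Here too the order of magnitude is optimal. By the theorem of Conway and Thompson \cite[Chapter~II]{MH}, there are such lattices whose minimum is at least $(1+o(1))n/(2\pi e)$.

\section*{Appendix}

We recall the argument of \cite{BSS} in the form used above.

\begin{proof}[Proof of Lemma~\ref{barrier}]
Let $S$ and $u$ be attached to the given family. Put
\[
T=(u+2K-S)^{-1},\qquad\Delta=\tr\big((u-S)^{-1}\big)-\tr T .
\]
Diagonalizing $S$, we find
\[
\Delta=2K\tr\big((u-S)^{-1}T\big)\ge2K\tr(T^2)>0,\qquad\tr T\le\frac1{2K}.
\]
The positive definite form
\[
q(x)=\langle x,Tx\rangle+\langle x,T^2x\rangle/\Delta
\]
therefore has trace at most $1/K$. Let $x$ satisfy $q(x)\le1$, and let $S'=S+\langle\cdot,x\rangle x$ be the operator of the enlarged family. We have $\langle x,Tx\rangle<1$, so $u+2K-S'$ is positive definite. By the Sherman--Morrison formula,
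\[
\tr\big((u+2K-S')^{-1}\big)=\tr T+\frac{\langle x,T^2x\rangle}{1-\langle x,Tx\rangle}\le\tr T+\Delta\le\frac1{2K}.
\]
Thus the enlarged family is $K$-controlled.
\end{proof}

\end{document}
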